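\documentclass[aps,prd,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Einstein--Proca model: classification and radial stability of spherically symmetric solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static field of a gravitating Proca charge has so far been studied numerically and perturbatively. We classify all the static spherically symmetric solutions that extend to infinite radius. They are labelled by the total mass $M$ and a Yukawa amplitude $a$, and each ends in a Reissner--Nordstr\"om type singularity of finite charge $Q_0$. For $M>0$ this charge is always overextremal, and the bound is sharp. We prove that a solution has at most one growing radial mode of finite energy, and that it has one exactly when $\partial Q_0/\partial a<0$. For $M\le0$ each charge belongs to a unique solution, which is stable. For $M>0$ there is a threshold charge, above which stable and unstable solutions coexist.
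\end{abstract}

\maketitle

\section{Introduction}

The Proca field mediates a force of finite range between charges. Coupled to Einstein's theory, it also gives an effective description of torsion and nonmetricity in a large class of metric-affine models of gravity \cite{mag}. A basic problem of the coupled theory is to find the field of a point source, the counterpart of the Reissner--Nordstr\"om spacetime.

Such a field cannot surround a regular horizon, by Bekenstein's theorem \cite{beken}. Regular objects do exist if the field is complex \cite{stars} or if a negative cosmological constant is present \cite{ads}. For the real field with no cosmological constant, Obukhov and Vlachynsky \cite{OV} constructed solutions numerically. They labelled them by the mass $M$ and the coefficient $q$ of the Coulomb term at the origin, found a naked singularity in each case, and left the question of stability open. Toussaint \cite{tous} independently surveyed the family and gave a formal expansion at the origin. He also noticed a different behavior at small amplitudes, which he could not distinguish with certainty from a numerical artifact. Later work used perturbation theory around the Minkowski \cite{vuille} and Schwarzschild \cite{tlem} metrics, the test field on the latter being known exactly \cite{got}. The expansion in \cite{tlem} breaks down near the Schwarzschild radius. We know of no existence proof and no stability analysis for the nonlinear solutions.

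More is known for scalar fields. Their naked singularities have been described globally \cite{zhd}, and their radial modes have been computed numerically \cite{scal}. For fluid stars, radial stability is governed by the turning point principle \cite{HTWW}, proved by Had\v zi\'c and Lin \cite{HL}. Statement (C) below is a principle of this kind. Its main content is the bound of one growing mode, whereas for stars the number of such modes can be arbitrarily large \cite{HL}.

Let $\kappa$ be the gravitational constant and $m>0$ the mass of the vector field. We identify solutions that differ by the sign of this field or by a rescaling of time, and prove the following.

\begin{itemize}
\item[(A)] {\it The static spherically symmetric solutions with a nontrivial vector field that exist for all large values of the areal radius $r$ correspond one-to-one to the pairs $(M,a)\in\mathbb R\times(0,\infty)$ of total mass and Yukawa amplitude. No fall-off has to be assumed. Each solution continues without a horizon to $r=0$, where it has a Reissner--Nordstr\"om type singularity of finite charge $Q_0>0$. Every pair $(M,q)$ with $q>0$ occurs.}

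\item[(B)] {\it If $M>0$, then
\begin{equation}
\kappa Q_0^2>\max_{0<r\le2M}\left[2r(2M-r)+m^2r^4\right].\label{main}
\end{equation}
In particular $\kappa Q_0^2>16m^2M^4$ and $\kappa Q_0^2>2M^2$. The constant $2$ is optimal.}

\item[(C)] {\it A solution has exactly one growing radial mode of finite energy if $\partial Q_0/\partial a<0$ at fixed $M$, and none otherwise.}

\item[(D)] {\it For $M\le0$ there is exactly one solution for each $Q_0>0$, and it is stable. For fixed $M>0$ the solutions are unstable for all small $a$ and stable for all large $a$. There is a threshold $Q_{\min}(M)$, with no solution for $Q_0<Q_{\min}$ and at least two for $Q_0>Q_{\min}$. One of these is stable and, except for finitely many $Q_0$, another is unstable. For large $Q_0$ there are exactly two.}
\end{itemize}

Here ``stable'' means the absence of growing radial modes, as defined in Sect.~\ref{pert}. Our conventions follow \cite{OV}. The letters $c$ and $C$ denote positive constants that may change from line to line.

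\section{Einstein--Proca theory}

The coframe $\vartheta^\alpha$ and the real one-form $A$ are governed by the Lagrangian
\begin{equation}
V=-\frac1{2\kappa}R^{\alpha\beta}\wedge{}^*(\vartheta_\alpha\wedge\vartheta_\beta)
-\frac12\left(dA\wedge{}^*dA+m^2A\wedge{}^*A\right).
\end{equation}
It leads to the Proca equation $d\,{}^*dA+m^2\,{}^*A=0$ and to Einstein's equations with the energy-momentum of $A$ as the source. We measure lengths in units of $1/m$ and the components of $A$ in units of $1/\sqrt\kappa$, so that $\kappa=m=1$. The constants are restored by $r\to mr$, $M\to mM$, $Q_0\to\sqrt\kappa\,mQ_0$.

\section{Spherically symmetric static case}

For the fields
\begin{equation}
ds^2=-f^2d\tau^2+\frac{g^2}{f^2}\,dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
A=\frac ur\,d\tau,\label{ans}
\end{equation}
the independent equations are \cite{OV,tous}
\begin{gather}
u''-\frac{g'}g\Big(u'-\frac ur\Big)=\frac{g^2}{f^2}\,u,\qquad
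r(g^2)'=\frac{g^4}{f^4}\,u^2,\\
2\left[(rf^2)'-g^2\right]=\frac{g^2}{f^2}\,u^2-\Big(u'-\frac ur\Big)^2 .
\end{gather}
We introduce the potential $\varphi=u/r$, the enclosed charge $Q=-r^2\varphi'/g$, and
\begin{equation}
N=\frac{f^2}{g^2},\qquad H=rgN,\qquad v=\frac\varphi H,\qquad z=Qv,\qquad
B=1-\frac{Q^2}{2r^2}.
\end{equation}
The equations then become
\begin{equation}
\varphi'=-\frac{gQ}{r^2},\qquad Q'=-r^3v,\qquad H'=gB,\qquad g'=\tfrac12\,g\,r^3v^2.\label{sys}
\end{equation}
By a {\it solution} we mean a solution of (\ref{sys}) on some interval $(R,\infty)$ with $g>0$, $H>0$ and $\varphi\not\equiv0$. A rescaling of $\tau$ multiplies $\varphi$, $H$ and $g$ by a common constant.

\section{Preliminary analysis}\label{prel}

Differentiation with the help of (\ref{sys}) gives five identities:
\begin{gather}
(\varphi Q)'=-gQ^2/r^2-r^3Hv^2,\label{i1}\\
Hv'=-g\,(Bv+Q/r^2),\label{i2}\\
(rN-r)'=-Q^2/(2r^2)-\tfrac12r^4Nv^2,\label{i3}\\
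(gQ^2)'=\tfrac12\,g\,r^3z(z-4)\ge-2gr^3,\label{i4}\\
\left(gB+\tfrac12r^3Hv^2\right)'=gQ^2/r^3+\tfrac32r^2Hv^2.\label{i5}
\end{gather}
The first one underlies Bekenstein's theorem \cite{beken,OV}.

We first show that {\it every solution is asymptotically flat}. The functions $\varphi$ and $Q$ have no common zero, so $\varphi Q$ strictly decreases. Suppose that $\varphi Q\le0$ somewhere. Then $|\varphi|$ and $|Q|$ are positive and increasing on some $[R,\infty)$. Since $N>0$, integration of (\ref{i3}) up to $2r$ gives $Q(r)^2/4r\le2r+C$, so that $Q=O(r)$. On the other hand,
\begin{equation}
|\varphi|\ge c+\frac c{r^2}\int_R^rg\,d\bar r,\qquad H\le C+\int_R^rg\,d\bar r .
\end{equation}
Hence $|v|\ge c/r^2$ and $|Q|'\ge cr$, a contradiction.

We may therefore take $\varphi$ and $Q$ positive and decreasing. For large $r$ we have $B>0$, and $v$ decreases by (\ref{i2}). Integrating $Q'=-r^3v$ over $[r/2,r]$, we get $v=O(r^{-4})$. Thus $g$ has a finite limit, which we normalize to $1$, and there is a constant $M$ such that
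\begin{equation}
g=1+O(r^{-4}),\qquad H=r-2M+O(r^{-1}).\label{flat}
\end{equation}
Integration of (\ref{sys}), (\ref{i3}) and (\ref{i5}) from infinity now yields
\begin{gather}
g<1,\qquad H>r-2M,\qquad gB+\tfrac12r^3Hv^2<1,\label{b1}\\
rN>r-2M+Q(2r)^2/4r.\label{b2}
\end{gather}
The function $2H-\varphi Q-2g(r-2M)$ vanishes at infinity and has the derivative $2g'(rN-r+2M)>0$. It is therefore negative, which means that
\begin{equation}
N\,(1-z/2)<1-2M/r.\label{b3}
\end{equation}

\section{Behavior at infinity and at the origin}\label{ends}

By (\ref{sys}), the vector $X=(Q,r^2\varphi)$ satisfies
\begin{equation}
X'=LX,\qquad L=\begin{pmatrix}0&-r/H\\-g&2/r\end{pmatrix}.
\end{equation}
Let $L_0$ be this matrix for $g=1$, $H=r-2M$. Its eigenvalues are $\lambda_\pm=\pm1+(1\pm M)/r+O(r^{-2})$, and $L-L_0=O(r^{-2})$ by (\ref{flat}).

Levinson's theorem \cite{CL} states the following. If $L_0'$ and $L-L_0$ are integrable and $L_0(\infty)$ has distinct real eigenvalues with eigenvectors $e_\pm$, then there is a basis of solutions $(e_\pm+o(1))\exp\int\lambda_\pm dr$. Here $e_\pm=(1,\mp1)$. Since $Q$ is bounded,
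\begin{equation}
X=a\,w\,[(1,1)+o(1)],\qquad w=r^{1-M}e^{-r},\qquad a>0.\label{amp}
\end{equation}
This defines the amplitude: $u\sim a\,r^{-M}e^{-r}$. The same power of $r$ appears for the test field \cite{got,tlem}.

Conversely, {\it each pair $(M,a)$ determines exactly one solution}. Let $X_0\sim w\,(1,1)$ solve $X_0'=L_0X_0$, and let $U$ be the propagator of this equation. By Levinson's theorem, $|U(r,\bar r)|\le Cw(r)/w(\bar r)$ for $\bar r\ge r$ and $r$ large. The system (\ref{sys}) with the conditions (\ref{flat}), (\ref{amp}) is equivalent to
\begin{gather}
X=aX_0-\int_r^\infty U(r,\bar r)(L-L_0)X\,d\bar r,\qquad
g=1-\frac12\int_r^\infty g\,\bar r^3v^2\,d\bar r,\label{volt}\\
H=r-2M+\frac12\int_r^\infty g\left[(\bar r-r)\bar r^3v^2+Q^2/\bar r^2\right]d\bar r .
\end{gather}
Use the supremum norm of $\big(X/w,\ e^r(g-1),\ e^r(H-r+2M)\big)$ on $[R,\infty)$. Every integrand is at least quadratic in exponentially small quantities. On any fixed ball, the norms and Lipschitz constants of the integral terms therefore tend to zero as $R\to\infty$. The contraction principle gives existence and uniqueness.

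The construction is uniform for bounded complex $a$. Hence the solution is analytic in $a$, and its asymptotic form can be differentiated with respect to $a$. We shall need two limits at fixed $M$:
\begin{align}
&a\to0:&&\varphi\to0,\quad Q\to0,\quad g\to1\quad\text{for each } r>\max(2M,0),\label{lim0}\\
&a\to\infty:&&Q\to\infty\quad\text{for each } r.\label{lim1}
\end{align}
The first is continuous dependence, since $a=0$ gives the Schwarzschild solution. For the second, suppose that $Q(r)$ stays bounded for some $r$ along a sequence of amplitudes. The derivation of (\ref{flat}) then gives $|L-L_0|\le C/r^2$ uniformly beyond a fixed radius. By (\ref{volt}), $Q(R)\ge a\,w(R)/2$ at a fixed large $R$, so $a$ is bounded.

Next we show that {\it every solution continues to the origin}. Let $(r_0,\infty)$, $r_0\ge0$, be the maximal interval with $g,H>0$, and fix $R>r_0$. On $(r_0,R]$, Eq.~(\ref{i4}) gives $gQ^2\le C$. Hence $gQ\le C$, $\varphi\le C/r$ and $H\le C/r$. The last inequality in (\ref{b1}) gives $r^3\varphi^2/H\le C/r^2$, and so $H\ge cr^5$. If $r_0$ were positive, $v$, $Q$ and $\ln g$ would stay bounded and the solution could be continued. Thus $r_0=0$, and $f^2>0$ for all $r>0$.

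The function $B$ increases from $-\infty$ to $1$ and has a single zero $r_*$, where
\begin{equation}
Q(r_*)=\sqrt2\,r_* .\label{rstar}
\end{equation}
Since $H'=gB$, we have $H\ge H(r_*)>0$, and thus $v=O(1/r)$. By (\ref{sys}), the limits $Q_0=Q(0)$ and $g(0)$ are finite and positive. Define $\beta(r)$ and $\mu(r)$ by
\begin{equation}
u=gQ+\beta r,\qquad f^2=g^2\left(1-\frac{2\mu}r+\frac{Q^2}{2r^2}\right).\label{RN}
\end{equation}
In these variables (\ref{sys}) reads
\begin{equation}
\begin{gathered}
Q'=-r^3v,\qquad g'=\tfrac12gr^3v^2,\qquad \beta'=gr^2v\,(1-Qv/2),\\
\mu'=\tfrac14r^2v\,(\beta r/g-Q),\qquad v=\frac{Q+\beta r/g}{Q^2/2-2\mu r+r^2}.
\end{gathered}\label{reg}
\end{equation}
As $v=O(1/r)$, the functions $\beta$ and $\mu$ also have finite limits. The system (\ref{reg}) is regular and analytic near these limiting values at $r=0$. Consequently {\it $Q$, $v$, $u$, $g$ and $r^2f^2$ are analytic in $(r,a)$ for $r\ge0$, $a>0$}, and $q=u(0)=g(0)Q_0$.

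The invariant $(Q/r^2)^2$ diverges at the origin, and the curvature diverges with it. Light from the origin escapes in finite time $\tau$, so the singularity is naked. The expansions used in \cite{OV,tous} contain three constants, and (\ref{RN}) shows that there is a fourth, $\mu(0)$. This proves (A), except for its last sentence, which is established in Sect.~\ref{count}.

\section{Dimensionless system}\label{dim}

Let a dot denote $r\,d/dr$, and put
\begin{equation}
x=\frac{\dot g}g=\frac{r^4v^2}2,\qquad y=-\frac{\dot\varphi}\varphi=\frac{gQ}{r\varphi},\qquad
h=\frac{\dot H}H=\frac BN,\qquad p=-\frac{\dot Q}Q=\frac{2x}z .
\end{equation}
Then $x,y,z,p$ are positive, $1/N=h+yz/2$, and $py=r^2/N$. The field equations become autonomous:
\begin{equation}
\begin{gathered}
\dot x=2x(2-h-y),\qquad \dot y=y(y-1+x-p),\qquad \dot z=-z(h+y+p),\\
\dot h=h(1+x-h)+y(z+2x),\qquad \dot p=p(4+p-h-y).
\end{gathered}\label{aut}
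\end{equation}
At the origin $(x,y,z,h)\to(0,1,2,-1)$. At infinity $y\sim p\sim r$ and $h\to1$, while $x$ and $z$ decay exponentially. We abbreviate
\begin{equation}
\Delta=y-p,\quad s=x+y-1,\quad k=x+h-1,\quad j=k+z,\quad \Lambda=2x-k=-\dot N/N .
\end{equation}

The rest of the paper depends on five properties of (\ref{aut}). We use repeatedly the remark that a function which is positive at some radius, and has a negative derivative at each of its zeros, stays positive at all smaller radii.

(i) {\it There is $r_2\ge0$ such that $z>2$ for $0<r<r_2$ and $z<2$ for $r>r_2$.} Indeed, $h+y=1/N+y(1-z/2)$, so $\dot z<0$ wherever $z\le2$.

(ii) {\it The set where $y<1$ is empty or an interval $(0,r_y)$ with $r_y\le r_2$.} At $y=1$ we have $\dot y=p(z-2)/2$. Apply the remark to $y-1$ for $r>r_2$ and to $1-y$ for $r<r_2$.

(iii) {\it Wherever $y\le1$,}
\begin{equation}
I:=xy-h(1-y)=s-k(1-y)>0.\label{I}
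\end{equation}
At $y=1$ we have $I=x>0$. At a zero of $I$ with $y<1$ we have $h>0$, and (\ref{aut}) gives $\dot I=-y\,[p(x+h)+(1-y)z]<0$. The remark applies. As a consequence,
\begin{equation}
s\le0\quad\Longrightarrow\quad h<y<1,\quad z>2,\quad\Lambda>0.\label{sneg}
\end{equation}

(iv) {\it If $1/N\ge1-\epsilon$ on $[R,\infty)$, with $0\le\epsilon\le1$, then $\Delta<2+\epsilon/2$ there. In particular $\Delta<5/2$ everywhere.} From (\ref{aut}),
\begin{equation}
\dot\Delta=\Delta(\Delta-1)+p\,(2\Delta-5+1/N).\label{Delta}
\end{equation}
If the bound failed at one point, we would have $\dot\Delta\ge\Delta(\Delta-1)$ from there on. Then $\Delta$ would diverge at a finite radius.

(v) {\it The function $Hj$ increases to $2M$, while $H(j+z)>2M$ and $j>-2$.} From (\ref{aut}) and (\ref{i1}),
\begin{equation}
\dot j=2x-hj,\qquad (Hj)\dot{}=2xH,\qquad [H(j+z)]'=-gQ^2/r^2.\label{j}
\end{equation}
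Both $Hj$ and $H(j+z)$ tend to $2M$, which gives the first two claims. For the third, $j\to0$ at infinity, and $\dot j=-2(1+z)<0$ whenever $j=-2$.

\section{Absence of solutions with small charge}\label{charge}

In this section we prove (B). Let $M>0$ and $P=r+Q^2/2r=2\mu+rN$. We have
\begin{equation}
\dot P=rN(h-2xy),\qquad 2\dot\mu=rNx\,(1-2y).
\end{equation}
At a critical point of $P$ we have $h=2xy=pyz$, and therefore
\begin{equation}
(h-2xy)\dot{}=h(h+y+p-1)+yz>yz\,(p^2-p+1)>0 .
\end{equation}
Since $P\to\infty$ at both ends, it has a single critical point $r_m$, its global minimum.

For $r>r_m$ we have $h>2xy$. This forces $y>1/2$, because otherwise (\ref{I}) would give $xy>h/2$. So $\mu$ decreases on $(r_m,\infty)$ to its limit $M$, and $2M<2\mu(r_m)<P(r_m)$. It follows that
\begin{equation}
Q(r)^2>2r(2M-r)\qquad\text{for all } r>0 .
\end{equation}
By (\ref{b3}), $z>2$ for $r\le2M$. Thus $(Q^2)'=-2r^3z<-4r^3$ there, and $Q_0^2>Q(r)^2+r^4$. This proves (\ref{main}). The two special cases are $r=2M$ and $r=M$.

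It remains to show that the constant $2$ is optimal. Fix $0<\epsilon<1$. By (\ref{lim0}) and (\ref{lim1}) we can choose $a$ so that $Q(3M)=\sqrt2(1+\epsilon)M$. Now let $M\to0$.

For $r\ge3M$ we have $H>r/3$ and $\varphi\le CM/r$. Hence $v\le CM/r^2$ and $|Q'|\le CMr$. As $v$ decreases there, $-2\ln g\le vQ\le CM^2/r^2$. We use this bound for $r\ge1$, and $g'/g\le CM^2/r$ on $[3M,1]$. Both $1-g(3M)$ and $\int_{3M}^\infty(1-g)\,dr$ are then $O(M^2|\ln M|)$.

Put $\rho=r/M$. Dominated convergence in $\varphi=\int_r^\infty gQ\,\bar r^{-2}d\bar r$ and $H=r-2M+\int_r^\infty(1-gB)\,d\bar r$ gives, at $\rho=3$,
\begin{equation}
(Q/M,\ g,\ \beta,\ \mu/M)\to\big(\sqrt2(1+\epsilon),\ 1,\ 0,\ 1\big).
\end{equation}
By (\ref{reg}), the $\rho$-derivatives of these four quantities carry a factor $M^2$. The limiting denominator $(1+\epsilon)^2-2\rho+\rho^2$ has no zero. Continuous dependence on $0\le\rho\le3$ therefore gives $Q_0/M\to\sqrt2(1+\epsilon)$, and $\epsilon$ is arbitrary.

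\section{Radial perturbations}\label{pert}

Let the functions in (\ref{ans}) depend also on $\tau$, with $A=\varphi\,d\tau+\chi\,dr$ and $Q=-r^2(\varphi'-\partial_\tau\chi)/g$. The Proca and Einstein equations give
\begin{gather}
\varphi=-\frac{HQ'}{r^3},\qquad \chi=-\frac{\partial_\tau Q}{rH},\label{t1}\\
H'=gB,\qquad \frac{g'}g=\frac{Q'^2}{2r^3}+\frac{(\partial_\tau Q)^2}{2rH^2},\qquad
\frac{\partial_\tau N}N=-\frac{Q'\,\partial_\tau Q}{r^3}.\label{t2}
\end{gather}
Inserting (\ref{t1}) into the definition of $Q$, we find
\begin{equation}
\frac1g\,\partial_\tau\Big(\frac{\partial_\tau Q}{rH}\Big)
-rN\Big(\frac{Q'}{r^3}\Big)'-\frac{BQ'}{r^3}+\frac Q{r^2}=0.\label{wave}
\end{equation}

We linearize about a static solution and write $\xi=\delta Q$. By (\ref{t2}), the quantity $rg\,\delta N-\varphi\xi$ is independent of $r$ and $\tau$, and its value is $-2\delta M$. We take $\delta M=0$, which is automatic for a growing mode. Then $\delta N=Nv\xi$, and (\ref{wave}) with (\ref{i2}) gives
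\begin{equation}
\frac{\partial_\tau^2\xi}{rH}=\Big(\frac{H\xi'}{r^3}\Big)'-\frac{gW}{r^2}\,\xi,\qquad
W=1-2z-r^2v^2B.\label{lin}
\end{equation}
The other perturbations follow from $\xi$ by (\ref{t1}) and (\ref{t2}). The potential energy is
\begin{equation}
{\cal E}[\xi]=\int_0^\infty\Big(\frac H{r^3}\,\xi'^2+\frac{gW}{r^2}\,\xi^2\Big)dr .
\end{equation}

Since $W(0)=-1$, both terms are integrable only if $\xi(0)=0$. Perturbations of finite energy thus conserve the charge of the singularity. Near the origin $H/r^3$ is of order $r^{-4}$, so Hardy's inequality shows that $\cal E$ is bounded below on $C_c^\infty(0,\infty)$ in $L^2(dr/rH)$. Following the usual prescription for static singular spacetimes \cite{wald}, we define the evolution by the Friedrichs extension. The number $n$ of growing modes is the maximal dimension of a subspace on which $\cal E$ is negative definite. The solution is called {\it stable} if $n=0$.

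The function $\zeta=\partial Q/\partial a$ is a static solution of (\ref{lin}), with $\zeta\sim-\zeta'\sim w$ at infinity and $\zeta(0)=\partial Q_0/\partial a$. The main step is to show that
\begin{equation}
\text{\it $\zeta$ has at most one zero in $[0,\infty)$, and none if $M\le0$.}\label{claim}
\end{equation}

\subsection{Comparison functions}

For a function $\Gamma(r)$ put
\begin{equation}
{\cal R}[\Gamma]=-\dot\Gamma-\Gamma^2+(4-h)\Gamma+py-4xy-2xh .
\end{equation}
The static equation says that $\gamma=\dot\zeta/\zeta$ obeys ${\cal R}[\gamma]=0$. With $\psi=\exp\int\Gamma\,dr/r$, the Wronskian $\Omega=Hr^{-4}\psi\,(\Gamma\zeta-\dot\zeta)$ satisfies $\dot\Omega=-Hr^{-4}\psi\,\zeta\,{\cal R}[\Gamma]$. This gives Sturm's comparison principle in the following form.

{\it Let ${\cal R}[\Gamma]>0$ on an interval. If $\gamma\le\Gamma$ or $\zeta=0$ at one of its points, then $\zeta\ne0$ and $\gamma<\Gamma$ at all its points of smaller radius.}

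To see this, choose the sign of $\zeta$ to be positive just below the starting point. There $\Omega\ge0$, and $\Omega$ grows inwards while $\zeta>0$. At the next zero of $\zeta$, however, $\Omega$ would be negative. One may also start at infinity if $\Gamma<0$ and $\Gamma=O(r)$ for large $r$, since then $\Omega\to0$.

The origin is controlled in the same way. The function $\zeta$ is analytic and $\zeta'=-r^3\partial v/\partial a$. Hence
\begin{equation}
\zeta(0)=0\quad\Longrightarrow\quad\lim_{r\to0}\gamma\ge4.\label{orig}
\end{equation}

For a constant $\epsilon$, substitution of (\ref{aut}) gives
\begin{gather}
{\cal R}[2x-p]=2xp\,(2-z),\label{R0}\\
{\cal R}[2]=4-2h-2xh-4xy+py,\label{R2}\\
{\cal R}[x-p+\epsilon]=-x(x+h+2\Delta)+\epsilon\,(2p-2x+4-h-\epsilon).\label{R3}
\end{gather}
Our principal comparison function, defined where $\Lambda\ne0$, is
\begin{equation}
\Gamma_1=\frac{2x(2-h-y)}\Lambda=2x-t,\qquad t=\frac{2xs}\Lambda .
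\end{equation}
It tends to $0$ at the origin. To compute ${\cal R}[\Gamma_1]$, note that ${\cal R}[2x]=py-4x^2$ and
\begin{equation}
\dot x=2x(\Lambda-s),\qquad \dot s=\dot x+y(s-p),\qquad
\dot\Lambda=\dot x-h\Lambda-y(z+2x).\label{Lam}
\end{equation}
It follows that
\begin{equation}
{\cal R}[\Gamma_1]=py-4x^2+\dot t+t(4x-t-4+h)=\frac y\Lambda\,(tj-pk)=\frac{2xy}{\Lambda^2}\,S,
\end{equation}
where
\begin{equation}
S=sj+\frac{k(k-2x)}z=x(j+2)+(\Delta-3)j+\frac{j^2}z+z.\label{S}
\end{equation}
We have $S>0$ in each of the following cases.

(a) $j\le0$. This follows from the second form of $S$, with (iv) and (v).

(b) $\Lambda<0$. Here $k>2x$ and $j>0$, while $s>0$ by (\ref{sneg}). Use the first form.

(c) $s>0$ and $z\ge2$. By (a) and the first form, only $0<k<2x$ needs attention. In that case $k(1-y)<s$, trivially if $y\ge1$ and by (\ref{I}) otherwise. So $2xk=2k(s+1-y)<2ks+2s$, and
\begin{equation}
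zS\ge2s(k+2)+k^2-2xk>0 .
\end{equation}

\subsection{The number of growing modes}

Let $M\le0$. By (v), $j<0$ everywhere. Hence $\Lambda>2x$ and $S>0$. For large $r$ the function $\Gamma_1$ is negative and $O(r)$. Comparison from infinity gives $\zeta>0$ and $\gamma<\Gamma_1$ for all $r>0$, and (\ref{orig}) gives $\zeta(0)>0$.

Now let $M>0$. We proceed inwards in three steps.

{\it Outer region.} The function $\Lambda$ tends to $2$ at the origin and behaves as $-2M/r$ at infinity. At any zero of $\Lambda$ we have $s>0$ by (\ref{sneg}), and so $\dot\Lambda=-2xs-y(z+2x)<0$. There is therefore exactly one zero $r_1$.

For large $r$ we have $\gamma\to-\infty$ and $\Gamma_1\to0$. By (b), $\zeta>0$ and $\gamma<\Gamma_1$ on $(r_1,\infty)$. As $r$ decreases to $r_1$,
\begin{equation}
\Gamma_1\ln(r/r_1)\to\frac{2xs}{2xs+y(z+2x)}<1 .
\end{equation}
A zero of $\zeta$ at $r_1$ would give $\gamma\ln(r/r_1)\to1$, so $\zeta(r_1)>0$. Similarly, (\ref{R0}) gives $\zeta>0$ and $\gamma<2x-p$ on $(r_2,\infty)$, and hence $\zeta(r_2)>0$. All zeros of $\zeta$ thus lie below $\min(r_1,r_2)$.

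{\it Middle region.} Let $r_3$ be the largest positive zero of $s$, or $r_3=0$ if there is none. By (\ref{sneg}), $r_3<\min(r_1,r_2)$. Between these two radii $\Lambda>0$, and ${\cal R}[\Gamma_1]>0$ by (c).

{\it Inner region.} Suppose that $r_3>0$. At $r_3$ we have $x+y=1$, and so
\begin{equation}
xy\le1/4,\qquad h<y<1,\qquad \Gamma_1=2x<2 .
\end{equation}
For $r<r_3$, property (ii) gives $y<1$ and $z>2$, that is, $x>p$. The inequality $h<y$ persists, because at $h=y$
\begin{equation}
(y-h)\dot{}=-y\,(2-2y+z+2x+p)<0 .
\end{equation}
Then $(xy)\dot{}=xy\,(3-2h-y+x-p)>0$, so $xy\le1/4$ persists too. By (\ref{R2}), ${\cal R}[2]>2-6xy>0$ on $(0,r_3]$.

Suppose that $\zeta$ has a positive zero, and start at the largest one. Compare with $\Gamma_1$ as long as $r>r_3$, and with the constant $2$ for $r\le r_3$. The change is allowed because $\Gamma_1(r_3)<2$. We conclude that there is no further positive zero and that $\lim_{r\to0}\gamma\le2$. By (\ref{orig}), $\zeta(0)\ne0$. This proves (\ref{claim}).

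Statement (C) now follows from Jacobi's identity
\begin{equation}
{\cal E}[\xi]=\int_0^\infty\frac H{r^3}\,\zeta^2\big[(\xi/\zeta)'\big]^2dr,
\end{equation}
valid for test functions that vanish at the zeros of $\zeta$. These zeros are simple for $r>0$. If $\zeta(0)\ge0$, then (\ref{claim}) shows that there are none, and $n=0$.

If $\zeta(0)<0$, there is exactly one zero. Then ${\cal E}\ge0$ on a subspace of codimension one, and $n\le1$. Consider the function equal to $\zeta$ beyond this zero and to $0$ before it. It has ${\cal E}=0$. If $\cal E$ were nonnegative, this function would be a minimizer and hence a smooth solution of the static equation. But it has a corner. Thus $n=1$.

\section{Solutions with given mass and charge}\label{count}

It remains to determine what happens at the two ends of the family at fixed $M$.

\subsection{Small amplitude}

Let $M\le0$. By (\ref{b1}), $-Q'\le r^2\varphi$ and $-\varphi'\le Q/r^2$. Equality holds for the Yukawa pair $Q=\epsilon(1+r)e^{-r}$, $\varphi=\epsilon e^{-r}/r$. If this pair dominates the solution at $r=1$, it therefore does so for all $r<1$. By (\ref{lim0}), $Q_0\to0$ and $q\to0$ as $a\to0$.

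For $M>0$ the behavior is different: {\it as $a\to0$, one has $Q_0\to\infty$ and $q\to0$, and the solution becomes unstable.} In particular, the collapse of $g(0)$ and $u(0)$ observed in \cite{tous} is a property of the exact solutions.

First, $r_*\to2M$. By (\ref{lim0}) and (\ref{rstar}), $\limsup r_*\le2M$. Suppose that $r_*\le2M-2\epsilon$ along a sequence. On $r\ge r_*$ the function $v$ decreases, and $\int_{r_*}^\infty r^3v\,dr=\sqrt2\,r_*$. So $v$ is uniformly bounded on $r\ge2M-\epsilon$. Together with (\ref{lim0}) this gives $Q(2M)\to0$ and $z(2M)\to0$, contrary to (\ref{b3}).

Next, suppose that $Q_0$ stays bounded along a sequence. Then $\varphi'$ is uniformly bounded for $r\ge M$, and (\ref{lim0}) gives $\varphi\le o(1)+C|2M-r|$ there. For $r\le r_*$ we have $h\le0$, and (v) yields
\begin{equation}
2M<H(x+2z)=\varphi\,\big(\tfrac12r|Q'|+2Q\big).
\end{equation}
Divide by $\varphi$ and integrate over $[M,r_*]$. The left side diverges as $a\to0$, whereas the right side stays bounded. Hence $Q_0\to\infty$. By (\ref{i4}), $g(0)Q_0^2$ is bounded, so $q\to0$ and $g(0)\to0$.

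To prove instability, take $\xi=\sigma(g(r))$, where $\sigma$ is a fixed smooth function with compact support in $(0,1)$. For $r_*\le r<R$, the Cauchy--Schwarz inequality and the monotonicity of $v$ give
\begin{equation}
[Q(r)-Q(R)]^2\le\tfrac12(R^4-r^4)\ln\frac1{g(r)},\qquad 2\ln\frac1{g(r)}\le v(r)Q(r).
\end{equation}
Take $R>2M$ arbitrarily close to $2M$. The first inequality at $r=r_*$ shows that $g(r_*)\to0$. The support of $\xi$ therefore lies beyond $r_*$, and by (\ref{lim0}) it shrinks to $r=2M$. On this support the first inequality gives $Q\to0$, and the second gives $v\to\infty$.

With $g$ as the integration variable, the last inequality in (\ref{b1}) yields
\begin{equation}
{\cal E}[\xi]\le\int_0^1\left[g(1-gB)\,\sigma_g^2+2\Big(\frac1{r^2v^2}-B\Big)\sigma^2\right]\frac{dg}{r^3}
\ \longrightarrow\ \frac1{8M^3}\int_0^1\left[g(1-g)\,\sigma_g^2-2\sigma^2\right]dg .
\end{equation}
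The last integral equals $-1/30$ for $\sigma=g(1-g)$. It is thus negative for a compactly supported approximation, and $n=1$ for all small $a$.

\subsection{Large amplitude}

By (\ref{lim1}), $Q_0\to\infty$ as $a\to\infty$. We show that {\it for $M>0$ and large $a$ one has $\partial Q_0/\partial a>0$.}

Put $\delta=1/10$, and let $r_\delta$ be the radius where $z=\delta$. For $r\ge r_\delta$ we have $z\le\delta$, and (\ref{b3}) gives $1/N>1-\delta/2$. By (\ref{b2}) and (\ref{lim1}), this forces $r_\delta\to\infty$. Using (\ref{b2}), (iv) and $py=r^2/N$, we obtain, uniformly on $r\ge r_\delta$,
\begin{equation}
h<1/N<1+o(1),\qquad\Delta<2+\delta/4,\qquad p\to\infty .
\end{equation}
Hence $x+h+2\Delta=1/N+\Delta(2-z/2)<6$. For $\epsilon=1/5$, the right side of (\ref{R3}) exceeds $p\,[\epsilon(2-z)-3z]>0$. Comparison from infinity gives
\begin{equation}
\zeta>0,\qquad\gamma<x-p+1/5\qquad(r\ge r_\delta).\label{far}
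\end{equation}

By (\ref{j}), $(Hj)\dot{}=p\,\varphi Q$, while $(\varphi Q)\dot{}=-(2p+\Delta)\varphi Q$. Integration from infinity gives $-Hj\ge(\frac12-o(1))\varphi Q-2M$. At $r_\delta$ we therefore have $-j\ge\delta/2-o(1)$. Also $x=p\delta/2\to\infty$ there, and $0<\Lambda<2x+3$ by (v). Consequently
\begin{equation}
\Gamma_1-(x-p)=\frac{2x(2-\Delta)+xz-j(x+p)}\Lambda\ge\frac{-jp}{2x+3}\ge\frac12-o(1).
\end{equation}
With (\ref{far}), this shows that $\gamma<\Gamma_1$ at $r_\delta$. By (v), $j<0$ for all smaller $r$, so that $\Lambda>0$ and case (a) applies. Comparison with $\Gamma_1$ and (\ref{orig}) give $\zeta(0)>0$.

Finally, {\it $q\to\infty$ as $a\to\infty$, for every $M$.} For large $a$ we have $N>1/3$ everywhere. This follows from (\ref{b2}) when $r\ge3M$. If $M>0$, then (\ref{b2}) and (\ref{lim1}) also give $N>1$ for $r\le3M$. Now write (\ref{Delta}) as
\begin{equation}
\dot\Delta=(\Delta-1)(y+p)-p\,(3-1/N).
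\end{equation}
If $\Delta\le1$ somewhere, then $1-\Delta$ would grow exponentially with $r$, which is impossible since $\Delta=O(r)$. Hence $y>1$, the function $u=r\varphi$ decreases, and $\varphi<q/r$.

Suppose that $q$ stays bounded along a sequence. Then $v\le C/r^2$ beyond a fixed radius. Let $R$ be the radius where $E=Q/r^2$ equals $1$. By (\ref{lim1}), $R\to\infty$. For $r\ge R$ we have $|E'|\le C/r$, so $E\ge1/2$ on $[R,(1+c)R]$. Moreover $-2\ln g(R)=\int_R^\infty v|Q'|\,dr\le C$. Thus $\varphi(R)=\int_R^\infty gE\,dr\ge cR$, contrary to $\varphi(R)<C/R$.

\subsection{Counting the solutions}

For each $M$ the continuous function $q(a)$ tends to $0$ and to $\infty$ at the two ends. It takes every positive value, which completes (A).

For $M\le0$, the function $Q_0(a)$ has a positive derivative and maps $(0,\infty)$ onto itself. For $M>0$ it is analytic and diverges at both ends. Its derivative is negative for small $a$ and positive for large $a$. It therefore has finitely many critical points and a minimum $Q_{\min}(M)$. Every larger value is taken at least twice, and every sufficiently large value exactly twice.

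Among the solutions with a given charge $Q_0>Q_{\min}$, the one with the largest $a$ has $\partial Q_0/\partial a\ge0$ and is stable by (C). The one with the smallest $a$ has $\partial Q_0/\partial a\le0$, and it is unstable unless $Q_0$ is a critical value. This proves (D).

The turning point can be read off from the published tables of \cite{OV}, once they are expressed through $Q_0^2=q^2/g(0)^2$. For $\kappa=m=M=1$, the entries with $q=0.5$, $1$ and $2$ give $Q_0^2\approx43.2$, $39.6$ and $45.8$.

Some questions remain open. We have not shown that $Q_0(a)$ has only one critical point when $M>0$, nor that $(M,q)$ determines the solution uniquely. Our stability statements are linear and concern spherical perturbations that conserve the central charge. Nonspherical perturbations need a separate study: already for the overextremal Reissner--Nordstr\"om metric, their behavior depends on the condition imposed at the singularity \cite{dotti}.

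\end{document}
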